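\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Infinite families of 3-nets realizing no group in a projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\KK{\mathbb K}
\def\FF{\mathbb F}
\def\net{(\Lambda_1,\Lambda_2,\Lambda_3)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\maketitle

\begin{abstract}
The known infinite families of $3$-nets in a projective plane over a field realize groups. In every characteristic $p>0$ we construct two infinite families of $3$-nets, of order prime to $p$, which realize no group. The first contains $3$-nets coordinatized by Albert's twisted fields, a $3$-net of order $2p+2$ for every $p\ge5$, and a $3$-net of order $(Q-1)/2$ in $PG(2,Q)$ for every odd prime power $Q>9$ that is not a prime. In the second, all three components are subplanes of order $q$. We also classify the dual $3$-nets having two subplanes as components, and show that their latin squares agree with any group table in only a vanishing proportion of the cells.
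\end{abstract}

\section{Introduction}
Let $\KK$ be an algebraically closed field of characteristic $p$. A \emph{dual $3$-net} of order $n$ in $PG(2,\KK)$ is a triple $\net$ of pairwise disjoint sets of $n$ points, its \emph{components}, such that a line meeting two components contains exactly one point of each of the three. Dualizing gives a $3$-net of lines. The collinear triples define a latin square with rows $\Lambda_1$, columns $\Lambda_2$ and symbols $\Lambda_3$. The net \emph{realizes} a group $G$ if the components can be labeled by $G$ so that this square is the multiplication table of $G$.

The basic problem is to decide which latin squares occur. Yuzvinsky \cite{yuz} realized abelian groups on plane cubics, and Pereira and Yuzvinsky \cite{py} realized the dihedral groups. Korchm\'aros, Nagy and Pace \cite{knp} proved that, for $p=0$ or $p>n$, these are the only infinite families realizing groups. Under the same restriction on $p$, Blokhuis, Korchm\'aros and Mazzocca \cite{bkm} showed that a dual $3$-net with one component on a line is triangular or of conic-line type, and hence realizes a cyclic group. Diassociative loops were studied in \cite{kn}, and gave no new family.

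Outside groups, the literature offers examples of small order, such as those of Stipins \cite{sti} for $n=5$ and Urz\'ua \cite{urz} for $n=6$; see the account in \cite{bn}. The familiar constructions special to characteristic $p$, namely nets of pencil type and Lunardon's nets \cite{knp2}, come from $\FF_p$-vector spaces and again realize groups. We know of no published infinite family of $3$-nets that realize no group. This paper provides two, in every positive characteristic. Their orders are prime to $p$, so they do not arise by enlarging a smaller net with an $\FF_p$-vector space.

\begin{theorem}\label{main}
Let $p>0$, and let $q\ge3$ be a power of $p$. In each of the following cases $PG(2,\KK)$ contains a dual $3$-net of order $n$ which realizes no group.
\begin{itemize}
\item[\rm(I)] $n=m(q^r-1)/(q-1)$, where $r\ge2$, $m<q-1$ is a divisor of $q-1$, and $(r,m)\ne(2,1)$. The net lies in $PG(2,q^r)$, with two components on the curve $X_0^qX_2=X_1^{q+1}$ and the third on a line. For $m=1$ its latin square is the multiplication table of a twisted field modulo scalars.
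\item[\rm(II)] $n=q^2+q+1$. The net lies in $PG(2,q^3)$, and each component is a subplane of order $q$.
\end{itemize}
\end{theorem}

These nets can be small compared with $p$, and they can be large compared with the plane that contains them.

\begin{corollary}\label{cor}
There are dual $3$-nets realizing no group
\begin{itemize}
\item[\rm(i)] of infinitely many orders prime to $p$, in every characteristic $p>0$;
\item[\rm(ii)] of order $2p+2$ in $PG(2,p^2)$, for every prime $p\ge5$;
\item[\rm(iii)] of order $(Q-1)/2$ in $PG(2,Q)$, for every odd prime power $Q>9$ that is not a prime.
\end{itemize}
In each case one component can be taken on a line.
\end{corollary}

By (ii), the restriction on the characteristic in the theorem of \cite{bkm} is sharp up to a factor of about two, even for orders prime to $p$. Our second result characterizes the family containing (II). Let $S$ be the Singer group of order $q^2+q+1$ consisting of the projectivities $\diag(s,s^q,s^{q^2})$ with $s\in\FF_{q^3}^*$.

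\begin{theorem}\label{class}
Two subplanes of order $q$ of $PG(2,\KK)$ are components of a dual $3$-net if and only if
\begin{itemize}
\item[\rm(a)] no line of either subplane passes through a point of the other, and
\item[\rm(b)] in suitable coordinates both are $S$-orbits contained in $PG(2,q^3)$.
\end{itemize}
Such pairs exist exactly when $q\ge3$. The third component is a subplane or lies on a line. The net realizes no group, and its latin square, of order $n=q^2+q+1$, agrees with any group table in at most $Cq^{-1/8}n^2$ cells, where $C$ is an absolute constant.
\end{theorem}

We do not decide whether there are $3$-nets of arbitrarily large order realizing no group when $p=0$ or $p>n$. Both constructions depend on the Frobenius map; compare Proposition \ref{nolift}.

The point sets we use have appeared in another setting. Singer orbits in $PG(2,q^3)$ were used by Cossidente, Marino and Pavese \cite{cmp}, and Frobenius-twisted conics partitioned by the norm by Donati and Durante \cite{dd}, to construct rank distance codes. Twisted fields are due to Albert \cite{alb}.

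From now on $p>0$, except in Proposition \ref{nolift}, and $q$ is a power of $p$. A subplane is identified with its set of points. We use the standard fact that a subplane of order $q$ of $PG(2,\KK)$ is the image of $PG(2,q)$ under a projectivity.

\section{Some results on dual 3-nets and groups}

\begin{lemma}\label{crit}
Let $\Lambda_1,\Lambda_2,\Lambda_3$ be pairwise disjoint sets of $n$ points. Suppose that every line joining a point of $\Lambda_1$ to a point of $\Lambda_2$ meets $\Lambda_3$ and contains no further point of $\Lambda_1\cup\Lambda_2$. Then $\net$ is a dual $3$-net.
\end{lemma}
\begin{proof}
The $n$ lines joining a point of $\Lambda_1$ to the points of $\Lambda_2$ are distinct, and each meets $\Lambda_3$. Hence they cover $\Lambda_3$ and each contains exactly one of its points. The same holds with $\Lambda_1$ and $\Lambda_2$ interchanged.
\end{proof}

Let $W\cong\KK^3$ be the space of line coordinates. The \emph{form} of a finite point set $\Lambda$ is the polynomial $\prod_{x\in\Lambda}(z_0x_0+z_1x_1+z_2x_2)$ on $W$, defined up to a scalar. It vanishes exactly at the lines that meet $\Lambda$. The next lemma is well known; see \cite{sti,yuz}.

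\begin{lemma}\label{pencil}
The forms $F_1,F_2,F_3$ of the components of a dual $3$-net can be scaled so that $F_1+F_2+F_3=0$.
\end{lemma}
\begin{proof}
Fix $c\in\Lambda_3$. On the pencil of lines through $c$, the forms $F_1$ and $F_2$ have the same $n$ simple zeros. After scaling, $F_1+F_2$ vanishes on this pencil. For any other $c'\in\Lambda_3$, it vanishes at the $n$ lines joining $c'$ to $\Lambda_1$ and also at the line $cc'$, hence on the whole pencil through $c'$. Thus $F_3$ divides the non-zero form $F_1+F_2$.
\end{proof}

For $a\in\Lambda_1$, let $\pi_a:\Lambda_2\to\Lambda_3$ be the projection from $a$. A \emph{subnet} is a dual $3$-net $(\Gamma_1,\Gamma_2,\Gamma_3)$ with $\Gamma_i\subseteq\Lambda_i$.

\begin{lemma}\label{group}
Suppose that $\net$ realizes a group $G$.
\begin{itemize}
\item[\rm(i)] The maps $\pi_a^{-1}\pi_{a'}$ form a regular permutation group on $\Lambda_2$.
\item[\rm(ii)] Every subnet $(\Gamma_1,\Gamma_2,\Gamma_3)$ realizes a group. The set of permutations $\pi_a\pi_{a'}^{-1}$ of $\Gamma_3$, with $a,a'\in\Gamma_1$, depends only on $\Gamma_3$.
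\end{itemize}
\end{lemma}
\begin{proof}
The map $\pi_a$ is left multiplication by $a$, which gives (i). Take $g\in\Gamma_1$ and $h\in\Gamma_2$. The sets $g^{-1}\Gamma_1$, $\Gamma_2h^{-1}$ and $g^{-1}\Gamma_3h^{-1}$ have the same size and contain $1$, and the third is the product of the first two. So they all equal one subgroup $H$. The permutations in (ii) are the left multiplications by the elements of $gHg^{-1}=\Gamma_3\Gamma_3^{-1}$.
\end{proof}

\section{Subplanes and Singer orbits}\label{singer}
In this section $n=q^2+q+1$. The form of $PG(2,q)$ is the Moore determinant
\begin{equation}\label{moore}
\det(z,\sigma z,\sigma^2z),
\end{equation}
where $\sigma$ raises each coordinate to the $q$-th power. Indeed, (\ref{moore}) is a non-zero form of degree $n$ that vanishes at every line through a point of $PG(2,q)$. Consequently any subplane of order $q$ has a form (\ref{moore}) for some bijection $\sigma$ of $W$ that is semilinear with respect to $c\mapsto c^q$. The $\sigma$-invariant subspaces of dimension one are the lines of the subplane, and those of dimension two are the pencils through its points. Replacing $\sigma$ by $c\sigma$ preserves these subspaces and multiplies (\ref{moore}) by $c^{q+2}$.

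For $u=(u_0,u_1,u_2)\in\KK^3$ with at most one zero coordinate, the $S$-orbit
$$\Pi(u)=\{(u_0s,u_1s^q,u_2s^{q^2})\mid s\in\FF_{q^3}^*\}$$
has $n$ points. It is a subplane of order $q$ when $u_0u_1u_2\ne0$, and otherwise lies on a line. In the first case its lines are given by the equations $\Tr(ts)=0$, $t\in\FF_{q^3}^*$, so they form the $S$-orbit of the line with coordinates $(u_0^{-1},u_1^{-1},u_2^{-1})$.

For $\Pi=\Pi(1,1,1)$ we may take
\begin{equation}\label{shift}
\sigma(z_0,z_1,z_2)=(z_2^q,z_0^q,z_1^q).
\end{equation}
With indices modulo $3$, the form of $\Pi$ is then $D=\sum_i z_i^n-\sum_i z_iz_{i+1}^qz_{i+2}^{q^2}$. The form of $\Pi(u)$ is
\begin{equation}\label{Du}
D_u=\sum_i\alpha_iz_i^n-\sum_i\beta_iz_iz_{i+1}^qz_{i+2}^{q^2},
\qquad \alpha_i=u_i^n,\quad \beta_i=u_iu_{i+1}^qu_{i+2}^{q^2}.
\end{equation}
Substitution shows that, for all $u\in\KK^3$,
\begin{equation}\label{ident}
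\alpha_0\alpha_1\alpha_2=\beta_0\beta_1\beta_2,\qquad
(\beta_{i+1}-\alpha_i)^q=\alpha_i^{q-1}(\beta_i-\alpha_i).
\end{equation}

\begin{lemma}\label{onto}
The coefficient vectors $(\alpha_i,\beta_i)$ arising from $u\in(\FF_{q^3})^3$ are exactly those with $\alpha_i\in\FF_q$, $\beta_i^q=\beta_{i-1}$ and $\alpha_0\alpha_1\alpha_2=\beta_0\beta_1\beta_2$.
\end{lemma}
\begin{proof}
The conditions are necessary, since $x\mapsto x^n$ is the norm from $\FF_{q^3}$ onto $\FF_q$. Conversely, suppose that they hold. If $\beta_0\ne0$, choose $u_1,u_2$ of norms $\alpha_1,\alpha_2$ and put $u_0=\beta_0/(u_1^qu_2^{q^2})$; this has norm $\alpha_0$. If $\beta_0=0$, choose any $u_i$ of norm $\alpha_i$. One of them is zero, so all the $\beta_i$ vanish as required.
\end{proof}

\section{The two infinite families}

\subsection{Dual 3-nets of twisted conic type}
Let $r\ge2$, and let $N$ be the norm from $\FF_{q^r}$ to $\FF_q$. Choose a proper subgroup $M$ of $\FF_q^*$, of order $m$, and an element $\lambda\in\FF_q^*\setminus M$. Write $P(x)=(1,x,x^{q+1})$ and $R(z)=(1,0,-z)$, and put
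\begin{gather*}
\Lambda_1=\{P(x)\mid N(x)\in M\},\qquad
\Lambda_2=\{P(y)\mid N(y)\in\lambda M\},\\
\Lambda_3=\{R(z)\mid N(z)\in\lambda M\}.
\end{gather*}

\begin{proposition}\label{conic}
The triple $\net$ is a dual $3$-net of order $m(q^r-1)/(q-1)$.
\end{proposition}
\begin{proof}
For distinct $x,y\in\FF_{q^r}^*$ we have $yP(x)-xP(y)=(y-x,\,0,\,xy(x-y)^q)$. Hence the line $P(x)P(y)$ meets $X_1=0$ in $R(z)$, where
\begin{equation}\label{law}
z=xy(x-y)^{q-1}.
\end{equation}
Since $(q-1)$-st powers have norm $1$, it follows that $N(z)=N(x)N(y)$. So a line joining $\Lambda_1$ to $\Lambda_2$ meets $\Lambda_3$. If three distinct points $P(x),P(y),P(w)$ of $\Lambda_1\cup\Lambda_2$ are collinear, then $N(x)N(y)=N(x)N(w)=N(y)N(w)$. The three norms are then equal, and the points belong to one component. Now Lemma \ref{crit} applies.
\end{proof}

We say that this net is of \emph{twisted conic type}. For $\alpha\in M$ and $\beta\in\lambda M$, the points with $N(x)=\alpha$, $N(y)=\beta$ and $N(z)=\alpha\beta$ form a subnet, denoted by $\Gamma(\alpha,\beta)$.

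\begin{proposition}\label{albert}
Let $N(u)=\lambda$. The latin square of $\Gamma(1,\lambda)$ is the table of the operation induced on $\FF_{q^r}^*/\FF_q^*$ by Albert's twisted field multiplication
$$s\circ t=s^qt-ust^q.$$
\end{proposition}
\begin{proof}
The map $s\mapsto s^{q-1}$ identifies $\FF_{q^r}^*/\FF_q^*$ with the kernel of $N$. For $x=s^{q-1}$ and $y=ut^{q-1}$, equation (\ref{law}) reads $z=u(s\circ t)^{q-1}$.
\end{proof}

\subsection{Dual 3-nets of subplane type}
By Lemma \ref{onto}, the forms $D_u$ with $u\in(\FF_{q^3})^3$ are the $\FF_q$-rational points of a cubic hypersurface. The line through two of them will meet it in a third. For $u\in(\FF_{q^3}^*)^3$, define $e_1,e_2\in\FF_q$ by
\begin{equation}\label{fg}
f(T)=\prod_i(T+\alpha_i),\quad g(T)=\prod_i(T+\beta_i),\quad f-g=e_1T^2+e_2T.
\end{equation}

\begin{proposition}\label{sub}
The subplanes $\Pi$ and $\Pi(u)$ satisfy condition {\rm(a)} of Theorem \ref{class} if and only if $e_1e_2\ne0$. In that case, with $t=-e_2/e_1$, there is $w\in(\FF_{q^3})^3$ such that $D_w=D_u+tD$, and $(\Pi,\Pi(u),\Pi(w))$ is a dual $3$-net.
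\end{proposition}
\begin{proof}
The group $S$ preserves both subplanes and is transitive on the lines of each. So (a) holds exactly when
$$D_u(1,1,1)=e_1\quad\text{and}\quad D(u_0^{-1},u_1^{-1},u_2^{-1})=\frac{e_2}{\alpha_0\alpha_1\alpha_2}$$
are both non-zero. Assume this. Then $t\in\FF_q^*$ and $f(t)=g(t)$. Lemma \ref{onto}, applied to $(\alpha_i+t,\beta_i+t)$, provides $w$. If two coordinates of $w$ were zero, then $t$ would be a multiple root of both $f$ and $g$, whereas it is a simple root of $f-g$. Hence $\Pi(w)$ has $q^2+q+1$ points.

By (a), the subplanes are disjoint, so $D$ and $D_u$ are coprime. The relation $D_w=D_u+tD$ now shows that $\Pi(w)$ is disjoint from both, and that every line meeting both meets $\Pi(w)$. Lemma \ref{crit} completes the proof.
\end{proof}

A dual $3$-net projectively equivalent to one of these is said to be of \emph{subplane type}.

\begin{proposition}\label{exist}
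For every $q\ge3$ there is a dual $3$-net of subplane type whose three components are subplanes. For $q=2$ there is no dual $3$-net of subplane type.
\end{proposition}
\begin{proof}
Let $g=T^3+aT^2+bT+1$ be irreducible over $\FF_q$, with $a\neq3$ and $b\ne3$. By Lemma \ref{onto}, some $u$ gives this $g$ together with $f=(T+1)^3$. Then $e_1e_2\ne0$. Also $\beta_0+t\ne0$ because $\beta_0\notin\FF_q$, so $\Pi(w)$ is a subplane.

It remains to find $g$. At least $q^2+q-2$ elements of norm $1$ lie outside $\FF_q$, so there are at least $(q-1)(q+2)/3$ irreducible monic cubics with constant term $1$. At most $2q-2$ of them have $a=3$ or $b=3$. This settles $q\ge5$. For $q=3$ take $T^3+T^2+2T+1$, and for $q=4$ take $T^3+\omega T+1$ with $\omega\notin\FF_2$.

For $q=2$ we have $f=T^3+T^2+T+1$, while $g$ is $f$, $T^3+T+1$ or $T^3+T^2+1$. In each case $e_1e_2=0$.
\end{proof}

\section{The latin squares of the two families}

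\begin{proposition}\label{ng1}
A dual $3$-net of twisted conic type with $(r,m)\ne(2,1)$ realizes no group.
\end{proposition}
\begin{proof}
Suppose that it realizes a group.

Let $r\ge3$. By Lemma \ref{group}(ii), the subnet $\Gamma(1,\lambda)$ realizes a group. In the notation of Proposition \ref{albert}, let $L_s(t)=s\circ t$, and let
$$E=\{L_1^{-1}L_s\mid s\in\FF_{q^r}\}.$$
This is an $r$-dimensional space of $\FF_q$-linear maps. By Lemma \ref{group}(i), its non-zero elements are exactly the maps $L_{s'}^{-1}L_s$ with $s,s'\neq 0$, and they form a group. So $E$ is a finite division ring, hence a field of order $q^r$.

Let $\mu_h$ be multiplication by $h\in\FF_{q^r}^*$. From $(hs)\circ(ht)=h^{q+1}(s\circ t)$ we obtain $\mu_hL_1^{-1}L_s\mu_h^{-1}=L_h^{-1}L_{hs}$. Conjugation therefore defines a homomorphism $\FF_{q^r}^*\to\mathrm{Gal}(E/\FF_q)$. Its kernel has at least $(q^r-1)/r>q^{r/2}-1$ elements, so it generates the field $\FF_{q^r}$. Hence every element of $E$ is $\FF_{q^r}$-linear. Thus for each $s\ne0$ there is $h$ with $L_s=L_1\mu_h$, that is,
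$$s^qt-ust^q=ht-uh^qt^q\quad\text{for all }t\in\FF_{q^r}.$$
This gives $h=s^q$ and $h^q=s$. So $s^{q^2}=s$ for all $s$, contradicting $r\ge3$.

Let $r=2$ and $m\ge2$. In $\Gamma(\alpha,\beta)$ we have $x^q=\alpha/x$ and $y^q=\beta/y$, and (\ref{law}) becomes
\begin{equation}\label{mob}
z=\frac{\alpha y-\beta x}{x-y},\qquad\text{equivalently}\qquad \frac{z+\beta}{z+\alpha}=\frac yx .
\end{equation}
So $\Gamma(\alpha,\beta)$ realizes a cyclic group of order $q+1$. The permutations $\pi_a\pi_{a'}^{-1}$ of its third component are induced by fractional linear maps in $z$, and the non-trivial ones have fixed points $-\alpha$ and $-\beta$. Take $1\ne\zeta\in M$. The subnets $\Gamma(1,\lambda)$ and $\Gamma(\zeta,\lambda/\zeta)$ have the same third component, but $\{1,\lambda\}\ne\{\zeta,\lambda/\zeta\}$. A fractional linear map is determined by its action on $q+1\ge3$ points, so the two permutation groups differ. This contradicts Lemma \ref{group}(ii).
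\end{proof}

\begin{proposition}\label{ng2}
A dual $3$-net of subplane type realizes no group.
\end{proposition}
\begin{proof}
The number $n=q^2+q+1$ exceeds $3$ and is not divisible by $9$. So it has a prime divisor $\ell\ne3$, and $q$ has order $3$ modulo $\ell$.

Consider the permutations $\rho$ of $\Lambda_2\cup\Lambda_3$ that preserve both components and have the following property: whenever $a\in\Lambda_1$, $b\in\Lambda_2$, $c\in\Lambda_3$ are collinear, so are $a,\rho b,\rho c$. They form a group $H$, normalized by $S$. An element of $H$ that fixes a point of one component fixes the other pointwise, and so is trivial. Suppose that the net realizes a group. The right multiplications then show that $H$ is regular on $\Lambda_2$ and on $\Lambda_3$.

Let $S_\ell$ be the Sylow $\ell$-subgroup of $S$. It normalizes some Sylow $\ell$-subgroup $H_\ell$ of $H$, and centralizes some $\rho\in H_\ell$ of order $\ell$. The number of $H_\ell$-orbits on $\Lambda_2$ is prime to $\ell$, so $S_\ell$ preserves one of them. It acts regularly there, as $|S_\ell|=|H_\ell|$. A regular abelian group is its own centralizer, so $\rho$ acts on this orbit as an element $\gamma\in S_\ell$ of order $\ell$. In the same way $\rho$ acts on some orbit in $\Lambda_3$ as $\gamma^j$, where $j\not\equiv0\pmod\ell$.

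Take $b$ and $c$ in these orbits, and let $a\in\Lambda_1$ lie on $bc$. Then $a,\gamma^ib,\gamma^{ij}c$ are collinear for all $i$. Since $\gamma a,\gamma b,\gamma c$ are collinear and $\gamma a\ne a$, we have $j\not\equiv1\pmod \ell$.

Write $\gamma=\diag(h,h^q,h^{q^2})$ with $h$ of order $\ell$. The determinant $\det(a,\gamma^ib,\gamma^{ij}c)$ is a linear combination of six powers $h^{ie}$, whose exponents $e$ form the two triples
$$q^k(1+jq)\quad\text{and}\quad q^k(1+jq^2),\qquad k=0,1,2.$$
Each triple carries a non-zero coefficient, because $a$ and $b$ have no zero coordinate. At least one of $1+jq$ and $1+jq^2$ is non-zero modulo $\ell$, and the exponents in the corresponding triple are distinct modulo $\ell$. The determinant vanishes for all $i$, so linear independence of characters forces the two triples to meet:
$$1+jq\equiv q^k(1+jq^2)\pmod\ell\quad\text{for some }k.$$
For $k=0,1,2$ this gives $j\equiv0$, $j\equiv1$ and $q^2\equiv1$ respectively. All three are excluded.
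\end{proof}

A single failure of the group law forces it to fail almost everywhere. The count of repeated rectangles in the next proof is the one used by Gowers and Long \cite{gl}.

\begin{proposition}\label{far}
The latin square of a dual $3$-net of subplane type agrees with any group table, under any labeling, in at most $Cq^{-1/8}n^2$ cells, where $C$ is an absolute constant.
\end{proposition}
\begin{proof}
For points $x,y$ in different components, let $x*y$ be the third point of the net on their line. Given $a_1,a_2,a_1'\in\Lambda_1$ and $b_1,b_2\in\Lambda_2$, put
$$c_{ij}=a_i*b_j,\qquad b_j'=a_1'*c_{1j},\qquad a_2'=b_1'*c_{21}.$$
Call the quintuple \emph{closed} if $a_2',b_2',c_{22}$ are collinear. By the quadrangle criterion \cite[Theorem 1.2.1]{dk}, a latin square in which every quintuple is closed is a group table. So by Proposition \ref{ng2} we can fix a quintuple that is not closed.

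Each component is parametrized by $s\in\FF_{q^3}^*/\FF_q^*$. In these parameters collinearity is the vanishing of the determinant $\Phi$, an $\FF_q$-trilinear map with values in $\FF_{q^3}$. Fixing non-zero values of two arguments gives a $3\times3$ matrix over $\FF_q$ of rank $2$, whose kernel is the third point. Each column of its adjugate is zero or spans the kernel, and some column is non-zero. The columns are quadratic in each of the two fixed arguments.

In each of the seven operations above, choose a column that is non-zero for the fixed quintuple. This expresses $c_{ij}$, $b_j'$ and $a_2'$ by polynomials of degrees $4$, $10$ and $28$ in the $15$ coordinates of the quintuple. Hence $\Phi(a_2',b_2',c_{22})$ is a non-zero polynomial of degree $42$ which vanishes at every closed quintuple. It has at most $42q^{14}$ zeros in $\FF_q^{15}$. So there are $O(n^5/q)$ closed quintuples.

Now suppose that the square agrees with a group table in $\delta n^2$ cells. By the Cauchy--Schwarz inequality, at least $\delta^4n^4$ quadruples $(a_1,a_2,b_1,b_2)$ have all four of their cells among these. In a group, three of the entries $c_{ij}$ determine the fourth, so these quadruples display at most $n^3$ arrays $(c_{ij})$. Therefore at least $\delta^8n^5$ ordered pairs of them display the same array. Distinct such pairs give distinct closed quintuples, and so $\delta^8=O(1/q)$.
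\end{proof}

\begin{proposition}\label{nolift}
Let $r=2$, $m\ge2$ and $q\ge9$. The latin square of a dual $3$-net of twisted conic type does not occur in characteristic $0$.
\end{proposition}
\begin{proof}
Suppose it does. The proof of Proposition \ref{ng1} gives two subnets, each realizing a cyclic group of order $q+1$, which induce different groups on a common third component $Z$. In characteristic $0$, a dual $3$-net realizing a cyclic group is triangular, of conic-line type, or formed by three cosets on an irreducible cubic \cite[Sections 4 and 6]{knp}. Since $|Z|\ge10$, the irreducible curve of degree at most $3$ carrying $Z$ is the same for both subnets.

If this curve is a cubic, both groups consist of the translations by $Z-Z$. If it is a line or a conic, both are cyclic groups of projectivities of order $q+1$ preserving $Z$. They generate a finite subgroup of $PGL(2,\KK)$ with an element of order greater than $5$. Such a subgroup is cyclic or dihedral, so it has only one cyclic subgroup of order $q+1$. In both cases the two groups coincide, a contradiction.
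\end{proof}

\section{Characterization of dual 3-nets of subplane type}

\begin{proposition}\label{char}
If $\Lambda_1$ and $\Lambda_2$ are subplanes of order $q$, then the dual $3$-net $\net$ is of subplane type.
\end{proposition}

The proof occupies this section. Let $\sigma$ and $A\sigma$ be semilinear maps attached to $\Lambda_1$ and $\Lambda_2$ as in Section \ref{singer}, with $A\in GL(W)$. Put $A^\sigma=\sigma A\sigma^{-1}$ and $B=AA^\sigma$, so that $(A\sigma)^2=B\sigma^2$. The two subplanes share no point and no line. Therefore
\begin{equation}\label{irr}
\text{no proper non-zero subspace of $W$ is invariant under both $\sigma$ and $A$.}
\end{equation}
In particular $A$ is not scalar. By Lemma \ref{pencil}, we may scale $A$ so that the form of $\Lambda_3$ is
$$F(z)=\Theta(z,\sigma z,\sigma^2z),\qquad \Theta(x,y,z)=\det(x,y,z)+\det(x,Ay,Bz).$$
The $27$ monomials $z_iz_j^qz_k^{q^2}$ are distinct, so $F$ determines the trilinear form $\Theta$.

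For endomorphisms of $W$, write $X\equiv Y\pmod v$ if $X-Y$ has image in $\langle v\rangle$. We shall use two elementary facts.
\begin{itemize}
\item[(F1)] Let $y,y'\ne0$, let $Y$ be invertible, and suppose that $y\wedge Xz=y'\wedge Yz$ for all $z$. Then $y'=ky$ and $X\equiv kY\pmod y$ for some $k\ne0$. Indeed, the plane $y'\wedge W$ determines $\langle y'\rangle$.
\item[(F2)] If a non-scalar $X$ is congruent to a scalar modulo $v$ and to a scalar modulo $v'$, then $\langle v\rangle=\langle v'\rangle$. Indeed, the difference of the two scalars has rank at most $2$, so it is zero.
\end{itemize}

\begin{lemma}\label{third}
The component $\Lambda_3$ is a subplane of order $q$ or lies on a line.
\end{lemma}
\begin{proof}
The partial derivatives of $F$ are $q$-th powers. Let $l$ be the linear factor of $F$ given by a point $c\in\Lambda_3$. On the pencil $l=0$, some partial derivative of $F$ is a non-zero constant multiple of $F/l$. So all zeros of $F/l$ on this pencil have multiplicity divisible by $q$. This means that the number of points of $\Lambda_3$ on any line through $c$ is congruent to $1$ modulo $q$.

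Suppose that $\Lambda_3$ is not collinear, and let a line contain $k\ge2$ of its points. Joining them to a point of $\Lambda_3$ off the line gives $1+kq\le q^2+q+1$. Hence $k=q+1$, and $\Lambda_3$ is a projective plane of order $q$.
\end{proof}

\begin{lemma}\label{caseplane}
Suppose that $\Lambda_3$ is a subplane, with semilinear map $A'\sigma$. Then $A$ has three distinct eigenvalues. Its eigenspaces are permuted cyclically by $\sigma$ and are invariant under $A'$.
\end{lemma}
\begin{proof}
Put $B'=A'A'^{\sigma}$. After scaling $A'$ we have $\Theta(x,y,z)=-\det(x,A'y,B'z)$, that is,
\begin{equation}\label{wedge}
y\wedge z+Ay\wedge Bz+A'y\wedge B'z=0\quad\text{for all }y,z\in W.
\end{equation}
By (F1), every eigenvector $y$ of $A$ is an eigenvector of $A'$.

Suppose first that $A$ has a two-dimensional eigenspace $\ker\varphi$. Then
$$Ay=cy+\varphi(y)v,\qquad A'y=c'y+\varphi(y)v',$$
where $c\ne0$ and $v\ne0$. Taking two independent vectors $y\in\ker\varphi$ in (\ref{wedge}) gives $1+cB+c'B'=0$. What remains of (\ref{wedge}) is $v\wedge Bz+v'\wedge B'z=0$. Thus $v'\neq0$, and by (F1) we have $v'=kv$ with $k\ne0$ and $B+kB'\equiv0\pmod v$. Eliminating $B'$ yields $k+(kc-c')B\equiv0\pmod v$. So $B$ is congruent to a scalar modulo $v$. The same holds for $A^\sigma$, since $B=AA^\sigma\equiv cA^\sigma\pmod v$. But $A^\sigma\equiv c^q\pmod{\sigma v}$, so (F2) gives $\langle\sigma v\rangle=\langle v\rangle$. This contradicts (\ref{irr}).

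Therefore all eigenspaces of $A$ are one-dimensional. Put $E=B'^{-1}A'$ and substitute $z=Ey$ in (\ref{wedge}) to obtain
$$y\wedge Ey+Ay\wedge BEy=0.$$
Multiplying by $Ay$ and by $y$ shows that $Ey$ and $BEy$ are linear combinations of $y$ and $Ay$ whenever $y$ is not an eigenvector of $A$. The coefficients are regular functions on the projective plane with finitely many points removed, so they are constant. Hence $E$ and $BE$ are polynomials in $A$, and so are $B$ and $A^\sigma=A^{-1}B$.

The eigenspaces of $A^\sigma$ are the images under $\sigma$ of those of $A$, and they include those of $A$. So $\sigma$ permutes the eigenspaces of $A$. By (\ref{irr}), each orbit spans $W$.
\end{proof}

\begin{lemma}\label{caseline}
Suppose that $\Lambda_3$ lies on the line with coordinate vector $v_0$, and put $v_i=\sigma^iv_0$. Then $v_0,v_1,v_2$ is a basis of eigenvectors of $A$, and $\langle v_3\rangle=\langle v_0\rangle$.
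\end{lemma}
\begin{proof}
The polynomial $F(z+tv_0)$ does not depend on $t$. Its coefficients of $t$, $t^q$ and $t^{q^2}$ show that $\Theta(x,y,z)$ vanishes when $x=v_0$, when $y=v_1$, and when $z=v_2$.

The first condition says that $\det(v_0,y,z)=-\det(v_0,Ay,Bz)$. Comparing the left radicals of these bilinear forms shows that $v_0$ is an eigenvector of $A$. The right side is then a non-zero multiple of $\det(v_0,y,A^\sigma z)$, so $A^\sigma$ is congruent to a scalar modulo $v_0$.

By (F1), the second condition shows that $v_1$ is an eigenvector of $A$, and the third shows that $A$ is congruent to a scalar modulo $v_2$. Hence $v_2$ is an eigenvector of $A$, and $A^\sigma$ is congruent to a scalar modulo $v_3$. Now (F2) gives $\langle v_3\rangle=\langle v_0\rangle$, and (\ref{irr}) shows that $v_0,v_1,v_2$ span $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{char}]
By the three lemmas, $A$ has a basis of eigenvectors $v_0,\sigma v_0,\sigma^2v_0$ with $\sigma^3v_0\in\langle v_0\rangle$. Rescale $v_0$ so that $\sigma^3v_0=v_0$. In this basis $\sigma$ is given by (\ref{shift}), so $\Lambda_1=\Pi$.

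Write $A=\diag(a_0,a_1,a_2)$. The equations $a_i=u_{i-1}^q/u_i$ have a solution $u\in(\KK^*)^3$, since they reduce to prescribing $u_0^{q^3-1}$. With $U=\diag(u_0,u_1,u_2)$ we have $A\sigma=U^{-1}\sigma U$, and so $\Lambda_2=\Pi(u)$. By Lemma \ref{pencil}, after multiplying $u$ by a scalar we may assume that the form of $\Lambda_3$ is $D_u+D$. In the notation of (\ref{Du}), we show that every $\alpha_i$ lies in $\FF_q$.

Let $\Lambda_3$ be a subplane. Then $A'$ is diagonal too, so $D_u+D=D_w$ for some $w\in(\KK^*)^3$. Applying (\ref{ident}) to $u$ and to $w$ gives
$$(\beta_{i+1}-\alpha_i)^q=\alpha_i^{q-1}(\beta_i-\alpha_i)=(\alpha_i+1)^{q-1}(\beta_i-\alpha_i).$$
The left side is non-zero, because $\beta_{i+1}/\alpha_i=a_i/a_{i+1}\ne1$. Hence $(1+\alpha_i^{-1})^{q-1}=1$, and $\alpha_i\in\FF_q$.

Let $\Lambda_3$ be collinear. Then $D_u+D$ does not involve $z_0$, so $\alpha_0=\beta_0=\beta_1=\beta_2=-1$. The second identity in (\ref{ident}) is equivalent to $\beta_{i+1}^q=\alpha_i^{q-1}\beta_i$, and it gives $\alpha_i^{q-1}=1$.

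In both cases $u_i^{q^3-1}=\alpha_i^{q-1}=1$, so $u\in(\FF_{q^3}^*)^3$. In both cases also $f(1)=g(1)$, with $f,g$ as in (\ref{fg}). Two components of a dual $3$-net satisfy (a), so $e_1e_2\ne0$, and therefore $-e_2/e_1=1$. Thus $\net$ is the net of Proposition \ref{sub}.
\end{proof}

\section{The proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Case (I) follows from Propositions \ref{conic}, \ref{albert} and \ref{ng1}. Case (II) follows from Propositions \ref{exist} and \ref{ng2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply (I). For (i), take $q=p^2$, $m=1$ and any $r\ge3$. For (ii), take $q=p$ and $r=m=2$. For (iii), write $Q=p^r$ and take $q=p$ and $m=(p-1)/2$. Here $(r,m)=(2,1)$ only when $Q=9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Condition (a) is necessary by the definition of a dual $3$-net, and (b) is necessary by Proposition \ref{char}. Conversely, if (a) and (b) hold, a diagonal projectivity over $\FF_{q^3}$ takes the first subplane to $\Pi$, and Proposition \ref{sub} supplies a third component. The remaining assertions follow from Proposition \ref{char} together with Propositions \ref{exist}, \ref{ng2} and \ref{far}.
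\end{proof}

\end{document}
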